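# The sharp Fejér–Abel theorem for type III representations of the noncommutative torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth circle diffeomorphism $f$ with irrational rotation number defines a representation of the noncommutative torus, possibly of type III. Fidaleo introduced Fourier series for these representations and stated that their square Fejér and Abel means converge in $L^p$ for $1\le p\le2$. We prove convergence in the whole range $1<p<\infty$. For every $f$, the means of orders $(K,L)$ converge when $L\gtrsim K^2$. The square means converge when the derivatives of $f^n$ are $O(\sqrt n)$, which covers type III examples with every Liouville rotation number. The range of $p$ and the condition $L\gtrsim K^2$ are optimal. Convergence in $L^1$ holds exactly when $f$ is $C^1$-conjugate to a rotation, and for generic $f$ the square means diverge for every $p\ne2$. In particular, the earlier statement needs correction.

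## 1. Introduction

### 1.1 Setting

Let $\mathbb T=\mathbb R/\mathbb Z$. We write $|t|$ for the distance from $t$ to $0$, $|E|$ for Lebesgue measure, and $R_\alpha$ for the rotation by $\alpha$. All diffeomorphisms preserve orientation.

For a $C^1$ diffeomorphism $f$ of $\mathbb T$, let $M=M_f=L^\infty(\mathbb T)\rtimes_f\mathbb Z$. It is generated by $L^\infty(\mathbb T)$ and a unitary $\lambda$ with $\lambda^{-1}g\lambda=g\circ f$. Let $\mathbb E(\sum\lambda^ka_k)=a_0$ be the canonical conditional expectation, and let $\omega(a)=\int\mathbb E(a)\,dt$.

If $f$ is $C^2$ with irrational rotation number, then $\mathbb A=C(\mathbb T)\rtimes_f\mathbb Z$ is a noncommutative torus, and $M$ is the factor generated by the GNS representation of $\omega$. For smooth $f$ these are the representations studied in [FS, F]. Type III occurs for every Liouville rotation number [HS, Ma].

Let $D$ be the Haagerup density of $\omega$. For $1\le p<\infty$, let $L^p(M)$ be the completion of $M$ in the norm $\|a\|_p=\|aD^{1/p}\|_{L^p}$. This is Kosaki's left space, denoted $L_0^p(M)$ in [F]. Following [F], put
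$$u_{kl}=\lambda^ke^{2\pi il(\cdot)},\qquad \hat a(k,l)=\omega(u_{kl}^*a).$$
The coefficients extend continuously to $L^1(M)$. The Fejér and Abel means are
$$F_{K,L}x=\sum_{k,l}\Big(1-\frac{|k|}K\Big)_+\Big(1-\frac{|l|}L\Big)_+\hat x(k,l)u_{kl},\qquad A_{K,L}x=\sum_{k,l}e^{-|k|/K-|l|/L}\,\hat x(k,l)u_{kl}.$$
Here $K,L\ge1$ are integers for $F$ and real numbers for $A$. Throughout, $T_{K,L}$ denotes either family. The *square* means are those with $K=L$.

Finally, set
$$w_j=(f^j)',\qquad \Gamma_n=\max(\|w_n\|_\infty,\|w_{-n}\|_\infty),\qquad \Sigma_n=\max_{x}\Big(\sum_{|j|\le n}w_j(x)^2\Big)^{1/2}.$$

### 1.2 Previous results

When $f$ is a rotation, $\omega$ is the trace. Chen, Xu and Yin [CXY] proved mean convergence in this case for $1\le p<\infty$. See [HWW] for later work on pointwise convergence of noncommutative Fourier series, and [OST] for partial sums on tracial quantum tori.

For general $f$, the only summation theorem I know of is Fidaleo's [F, Theorems 5.4 and 5.5]. It states that the square means converge in $L^p(M)$ for $1\le p\le2$. The case $p=2$ holds because $(u_{kl})$ is an orthonormal basis.

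For $p<2$, the proof rests on [F, Proposition 5.1], which would give automorphisms of $M$ that fix $\lambda$ and act on $L^\infty(\mathbb T)$ by arbitrary rotations. Such automorphisms exist only if $f$ commutes with all rotations, that is, only if $f$ is a rotation. Theorems B and C below show that the statement itself fails in general for each $p<2$.

### 1.3 New results

**Theorem A.** *Let $f$ be a $C^3$ diffeomorphism with irrational rotation number, and let $1<p<\infty$. Then*
$$\|F_{K,L}\|_{p\to p}\le C_{p,f}\Big(1+\frac{\Sigma_K}{L}\Big),\qquad\text{and}\qquad \Sigma_n=o(n^2).$$
*For every $c>0$ and $x\in L^p(M)$, we have $\|T_{K,L}x-x\|_p\to0$ as $K\to\infty$*

1. *in the region $L\ge cK^2$, with no further assumption on $f$;*
2. *in the region $L\ge cK$, and so for the square means, if $\Gamma_n=O(\sqrt n)$.*

Part 2 covers the type III representations for which [FS, F] construct modular spectral triples, since those satisfy $\Gamma_n=o(\log n)$. Those examples have ultra-Liouville rotation numbers. Proposition 6.2 gives type III examples satisfying part 2 for every Liouville number.

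**Theorem B.** *Let $f$ be as in Theorem A.*

1. *If $f$ is $C^1$-conjugate to a rotation, then $T_{K,L}x\to x$ as $\min(K,L)\to\infty$. This holds in $L^p(M)$ for $1\le p<\infty$, and in operator norm for $x\in\mathbb A$.*
2. *Otherwise, the norms of $T_{K,L}$ on $L^1(M)$ and on $\mathbb A$ tend to infinity as $\min(K,L)\to\infty$.*

In the first case $f$ preserves a probability measure equivalent to Lebesgue measure, so $M$ is of type II$_1$. By the uniform boundedness principle, $L^1$ convergence therefore fails in every type III representation of this family.

Let $\mathcal X$ be the $C^\infty$ closure, within the smooth diffeomorphisms, of those with irrational rotation number. It is a Baire space.

**Theorem C.** *Let $K_m,L_m\to\infty$ with $\liminf L_m/K_m^2=0$, for example $K_m=L_m=m$. For $f$ in a residual subset of $\mathcal X$, the rotation number is irrational, $M_f$ is a type III factor, and for every $p\in[1,\infty)\setminus\{2\}$ there is $x\in L^p(M_f)$ with*
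$$\sup_m\|T_{K_m,L_m}x\|_p=\infty.$$

Together these theorems identify the Fejér and Abel methods that work for all the representations.

**Corollary D.** *Let $1\le p<\infty$ and $K_m,L_m\to\infty$. Then $T_{K_m,L_m}x\to x$ for every smooth $f$ with irrational rotation number and every $x\in L^p(M_f)$ if and only if*
$$p=2,\qquad\text{or}\qquad 1<p<\infty\ \text{ and }\ \liminf_m L_m/K_m^2>0.$$

The map $a\mapsto a^*$ carries our spaces and means isometrically onto the right-hand versions of [F, Section 6]. So all the results hold for those too. We do not characterize the individual $f$ whose square means converge for $1<p<\infty$.

There is no torus action to transfer from, so we factor the means through matrix-valued functions. This factorization is in the spirit of the amenable transference of [NR, CS, G]. Our convolutions do not commute with the dynamics, and each matrix column is averaged in its own coordinate $f^j$. The main step is to find one reference measure for which all these averages are controlled by Junge's dual Doob inequality.

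## 2. A matrix model

In this section $f$ is any $C^1$ diffeomorphism. We use the following standard facts, with $L^\infty(M)=M$.

- **Interpolation and duality** [K]. The spaces $L^p(M)$ form the complex interpolation scale for the embedding $M\to M_*$, $a\mapsto\omega(\,\cdot\,a)$. For $p<\infty$, the pairing $\omega(b^*a)$ identifies the antidual of $L^p(M)$ with $L^{p'}(M)$. The same holds for any von Neumann algebra with a faithful normal state.
- **The centralizer.** The modular group is $\sigma_t(\lambda^kg)=\lambda^kw_k^{it}g$. Its fixed points commute with $D$. Consequently,
$$\|ag\|_p\le\|a\|_p\|g\|_\infty\quad(g\in L^\infty(\mathbb T)),\qquad \|a\|_p^p=\omega(|a|^p)\quad\text{if $a^*a$ is fixed by $\sigma$}.\tag{2.1}$$
In particular, $\|\lambda^kg\|_p=\|g\|_{L^p(\mathbb T)}$.
- **Density.** Finite sums $\sum\lambda^ka_k$ are dense in $L^p(M)$ for $p<\infty$. Hence so are the *trigonometric polynomials*, the finite linear combinations of the $u_{kl}$.

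Each $T_{K,L}$ is bounded on every $L^p(M)$, since its multiplier is summable. It is self-adjoint for the pairing above, and
$$\|T_{K,L}\|_{p\to p}=\|T_{K,L}\|_{p'\to p'},\qquad \|T_{K,L}\|_{2\to2}\le1.\tag{2.2}$$
The means converge on trigonometric polynomials. So for $p<\infty$, convergence along a sequence $K_m,L_m\to\infty$ is equivalent to uniform boundedness.

Let $\phi_L$ be the Fejér or Poisson kernel, with Fourier coefficients $(1-|l|/L)_+$ or $e^{-|l|/L}$ respectively. The explicit formulas give absolute constants $c,C>0$ such that
$$0\le\phi_L(t)\le\frac{CL}{(1+L|t|)^2},\qquad \phi_L(t)\ge cL\quad\text{for }|t|\le\frac1{2L}.\tag{2.3}$$
For a bounded kernel $\phi$, define on finite sums
$$P_{n,\phi}\Big(\sum\lambda^ka_k\Big)=\sum(1-|k|/n)_+\,\lambda^k(\phi*a_k).$$
With the appropriate kernel in each case,
$$F_{K,L}=P_{K,\phi_L},\qquad A_{K,L}=\sum_{n\ge1}c_nP_{n,\phi_L},\qquad c_n=(1-e^{-1/K})^2\,n\,e^{-(n-1)/K}.\tag{2.4}$$
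The second identity follows by summing a geometric series. Also $\sum c_n=1$, and $\sum c_nn^s\le CK^s$ for $s=1,2$.

Fix $n$, and let $\mathcal N=L^\infty(\mathbb T;M_n(\mathbb C))$, with matrix indices $0,\dots,n-1$. Put $d=n^{-1}\operatorname{diag}(w_0,\dots,w_{n-1})$, and give $\mathcal N$ the state $\psi(Y)=\int\operatorname{Tr}(Yd)\,dt$. Its left $L^p$ norm is
$$\|Y\|_p^p=\int\operatorname{Tr}|Y(t)d(t)^{1/p}|^p\,dt.$$
Define $\Phi:M\to\mathcal N$ and $\Psi:\mathcal N\to M$ by
$$\Phi(a)_{ij}=\mathbb E(\lambda^{-i}a\lambda^j)=a_{i-j}\circ f^j,\qquad \Psi(Y)=\frac1n\sum_{i,j}\lambda^iY_{ij}\lambda^{-j},$$
where $a_k=\mathbb E(\lambda^{-k}a)$.

**Lemma 2.1.** *The maps $\Phi$ and $\Psi$ are contractions for every $L^p$ norm, $1\le p\le\infty$. Moreover,*
$$\Psi\Phi(a)=\sum(1-|k|/n)_+\lambda^ka_k,\qquad P_{n,\phi}=\Psi\,\mathcal C_\phi\,\Phi,$$
*where*
$$(\mathcal C_\phi Y)_{ij}(t)=\int\phi(f^jt-f^js)\,Y_{ij}(s)\,w_j(s)\,ds.\tag{2.5}$$

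*Proof.* Both maps are unital and completely positive, which settles $p=\infty$. We have $\Psi(Y)=n^{-1}\sum\lambda^{i-j}(Y_{ij}\circ f^{-j})$. A change of variables gives
$$\psi(Y^*\Phi(a))=\frac1n\sum_{i,j}\int\overline{Y_{ij}\circ f^{-j}}\;a_{i-j}\,dt=\omega(\Psi(Y)^*a).$$
Taking the supremum over $\|Y\|_\infty\le1$, or over $\|a\|_\infty\le1$, shows that both maps are $L^1$ contractions. Interpolation gives the other exponents. The two identities follow by substitution, since $(\mathcal C_\phi Y)_{ij}\circ f^{-j}=\phi*(Y_{ij}\circ f^{-j})$. ∎

## 3. Two estimates for circle diffeomorphisms

In this section $f$ is $C^3$. Let
$$Sg=(\log g')''-\tfrac12\big((\log g')'\big)^2$$
be the Schwarzian derivative, and define $\beta\ge0$ by $\beta^2=\max(\|Sf\|_\infty,\|S(f^{-1})\|_\infty)$. The chain rule $S(g\circ h)=(Sg\circ h)h'^2+Sh$ gives
$$|S(f^{\pm i})|\le\beta^2\sum_{k=0}^{i-1}w_{\pm k}^2\qquad(i\ge0).\tag{3.1}$$
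The use of (3.1) to control iterates goes back to Herman and Yoccoz.

**Lemma 3.1.** *Let $\mathcal I\subset[-n,n]$ be an interval of integers containing $0$, and let $\rho=(\sum_{i\in\mathcal I}w_i^2)^{1/2}$. Then*
$$\frac{\rho(x)}{\rho(y)}\le(1+\beta\Sigma_n|x-y|)^2\qquad(x,y\in\mathbb T).$$

*Proof.* Put $\ell_i=\log w_i$, $\ell=\log\rho$ and $\pi_i=w_i^2/\rho^2$. Then $\sum\pi_i=1$, and
$$\ell'=\sum\pi_i\ell_i',\qquad \ell''=\sum\pi_i\ell_i''+2\Big(\sum\pi_i\ell_i'^2-\ell'^2\Big).$$
By (3.1), $\ell_i''\ge\frac12\ell_i'^2-\beta^2\rho^2$. Since $\sum\pi_i\ell_i'^2\ge\ell'^2$, it follows that $\ell''\ge\frac12\ell'^2-\beta^2\rho^2$. For $u=\rho^{-1/2}$, this says
$$u''\le\tfrac12\beta^2u^{-3}.$$

Hence $u'^2+\frac12\beta^2u^{-2}$ is nonincreasing on every interval where $u'>0$. If $u'(x)>0$, let $x_0$ be the nearest zero of $u'$ to the left of $x$, which exists by periodicity. Then
$$u'(x)^2\le\tfrac12\beta^2\rho(x_0)\le\beta^2\Sigma_n.$$
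By reflection, the same bound holds where $u'<0$. Since $u\ge\Sigma_n^{-1/2}$, we obtain $u(y)/u(x)\le1+\beta\Sigma_n|x-y|$. Squaring proves the lemma. ∎

Watanabe [W] proved $\Gamma_n=o(n^2)$ for $C^2$ diffeomorphisms without periodic points. We need the same bound for the sum of the derivatives.

**Lemma 3.2.** *If the rotation number is irrational, then*
$$\Lambda_n:=\max_x\sum_{i=0}^{n-1}w_i(x)=o(n^2).$$
*Consequently $\Sigma_n=o(n^2)$.*

*Proof.* Let $p_m/q_m$ be the convergents of the rotation number of a lift $\tilde f$. Let $V$ be the total variation of $\log f'$. We use two classical facts of Denjoy theory [H]:

- $e^{-V}\le w_{\pm q_m}\le e^V$.
- If $J$ is the arc between $x$ and $\tilde f^{q_m}(x)-p_m$, then the arcs $f^iJ$, $0\le i<q_{m+1}$, have disjoint interiors.

*Step 1: second derivatives.* Let $N(n)$ be the number of distinct denominators $q_m\le(n-1)/2$, so that $N(n)\to\infty$. For each $0\le i<n$, at least $N(n)$ of the indices $i\pm q_m$ lie in $[0,n-1]$. Since $w_{i\pm q_m}\ge e^{-V}w_i$, we get $w_i\le e^V\Lambda_n/N(n)$. By (3.1),
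$$\|S(f^n)\|_\infty\le\beta^2e^V\Lambda_n^2/N(n).$$
At a maximum of $|(\log w_n)'|$, the function $(\log w_n)''$ vanishes. Therefore
$$\|(\log w_n)'\|_\infty^2\le2\|S(f^n)\|_\infty=o(\Lambda_n^2).$$
Also $\Lambda_n\ge n$, by integration. Using $w_q\le e^V$, we conclude that along the denominators $q=q_m$,
$$G_q:=\max(1,\|(f^q)''\|_\infty)=o(\Lambda_q).\tag{3.2}$$

*Step 2: a recursion.* For large $n$, choose $m$ with $24q_m\le n<24q_{m+1}$. Put
$$q=q_m,\qquad B=\lceil n/q\rceil,\qquad G=G_q,\qquad \delta=(16GB^2)^{-1}.$$
Then $24\le B\le2n/q$.

Let $h=\tilde f^q-p_m$ and $g(x)=|h(x)-x|$. The function $g$ is positive, and $|g''|\le G$. Taylor's formula therefore gives $g'^2\le2Gg$. In particular, $\sqrt g$ is $\sqrt G$-Lipschitz. Fix $x$ and consider two cases.

Suppose first that $g(x)\le\delta$. We claim that $g(h^ax)\le4\delta$ for $0\le a\le B$. If this holds for all smaller indices, then $|h^ax-x|\le4B\delta$, and so
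$$\sqrt{g(h^ax)}\le\sqrt\delta+4B\delta\sqrt G=2\sqrt\delta.$$
This proves the claim. At these points, $|h'-1|\le\sqrt{8G\delta}\le1/B$. Hence $w_{aq}(x)\le e$ for $a\le B$, and
$$\sum_{i<n}w_i(x)\le\sum_{a<B}w_{aq}(x)\Lambda_q\le eB\Lambda_q.$$

Suppose next that $g(x)>\delta$, and let $J$ be the arc between $x$ and $h(x)$. The arcs $f^iJ$, $0\le i<n$, cover almost every point at most 24 times. So for $i<n$, the oscillation of $\log w_i$ on $J$ is at most $24V$. It follows that
$$\sum_{i<n}w_i(x)\le\frac{e^{24V}}{|J|}\sum_{i<n}|f^iJ|\le\frac{24e^{24V}}\delta=C_VGB^2.$$

Combining the two cases and using (3.2), we get for all large $n$
$$\frac{\Lambda_n}{n^2}\le\max\Big(\frac{4e}{24},\frac{4C_VG_q}{\Lambda_q}\Big)\frac{\Lambda_q}{q^2}\le\frac12\,\frac{\Lambda_q}{q^2}.$$
Since $q<n$, the sequence $\Lambda_n/n^2$ is bounded. Since $q\to\infty$ with $n$, its upper limit is at most half of itself, and so is zero.

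Finally, $\Sigma_n\le\Lambda_{n+1}(f)+\Lambda_{n+1}(f^{-1})$. ∎

## 4. Proof of Theorem A

We use Junge's dual Doob inequality [J, Theorem 0.1]. Let $(E_m)$ be the trace-preserving conditional expectations onto an increasing sequence of subalgebras of a finite von Neumann algebra. For $1\le q<\infty$ and positive $x_m$,
$$\Big\|\sum E_mx_m\Big\|_q\le c_q\Big\|\sum x_m\Big\|_q.$$
The following consequence uses Mei's reduction to two dyadic filtrations [Me].

**Lemma 4.1.** *Let $\nu$ be a measure on $\mathbb T$ with positive continuous density, and put $\|G\|_{q,\nu}^q=\int\operatorname{Tr}|G|^q\,d\nu$, where $1\le q<\infty$. For finitely many arcs $H_\iota$ and bounded positive matrix-valued functions $G_\iota$,*
$$\Big\|\sum_\iota\frac{1_{H_\iota}}{\nu(H_\iota)}\int_{H_\iota}G_\iota\,d\nu\Big\|_{q,\nu}\le C_q\Big\|\sum_\iota G_\iota\Big\|_{q,\nu}.$$
*The whole circle is allowed as an arc. The constant depends only on $q$.*

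*Proof.* After normalizing $\nu$ and changing the coordinate, we may assume that $\nu$ is Lebesgue measure. Consider the dyadic filtration and its translate by $1/3$.

Every arc $H$ lies in an atom of one of these filtrations of length at most $6|H|$. If $|H|\ge1/6$, take the whole circle. Otherwise choose $m$ with $2^{-m}/6\le|H|<2^{-m}/3$. The two grids of generation $m$ are at distance $2^{-m}/3$ from each other, so $H$ misses one of them.

Thus each summand on the left is at most $6E_{m(\iota)}G_\iota$, for a conditional expectation from one of the two filtrations. Group the terms by filtration and generation, and apply Junge's inequality twice. ∎

**Proposition 4.2.** *Let $f$ be $C^3$ and $2\le p<\infty$. Suppose that $0<r\le1$ and $0\le\phi\le r^{-1}1_{\{|t|\le r\}}$. Then*
$$\|\mathcal C_\phi\|_{p\to p}\le C_p(1+3\beta\Sigma_nr)^{\vartheta},\qquad \vartheta=\frac{p-2}{p-1}<1.$$

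*Proof.* We first prove the bound with exponent $1$ in place of $\vartheta$. Put $q=p/2$ and $\kappa=(1+3\beta\Sigma_nr)^2$. Define a measure $\nu$ and functions $v_j$ by
$$d\nu=\Big(\sum_{i=0}^{n-1}w_i^2\Big)^{1/2}dt,\qquad w_j\,dt=v_j\,d\nu.$$
The chain rule gives
$$\frac1{v_j(t)}=\Big(\sum_{i=-j}^{n-1-j}w_i(f^jt)^2\Big)^{1/2}.$$
By Lemma 3.1,
$$v_j(t)\le\kappa\,v_j(s)\quad\text{whenever }|f^jt-f^js|\le3r.\tag{4.1}$$

Let $Z=\mathcal C_\phi Y$, and let $Y_j,Z_j$ be the $j$th columns of $Y,Z$. Put $G_j=v_j^{1/q}Y_jY_j^*$. By the definition of the norm,
$$\|Y\|_p^2=n^{-1/q}\Big\|\sum_jG_j\Big\|_{q,\nu},\qquad \|Z\|_p^2=n^{-1/q}\Big\|\sum_jv_j^{1/q}Z_jZ_j^*\Big\|_{q,\nu}.\tag{4.2}$$

Partition $\mathbb T$ into equal arcs $I$ of length between $r/2$ and $r$. Let $I^*$ be the closed $r$-neighbourhood of $I$, and put $H_{j,I}=f^{-j}I^*$. For fixed $j$, each point lies in at most six of the arcs $H_{j,I}$.

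Suppose $f^jt\in I$, and write $H=H_{j,I}$. The kernel in (2.5) has integral at most $2$. The Cauchy–Schwarz inequality gives the matrix inequality
$$Z_j(t)Z_j(t)^*\le\frac2r\int_HY_jY_j^*\,v_j\,d\nu.$$
By (4.1),
$$3r\ge|I^*|=\int_Hv_j\,d\nu\ge\kappa^{-1}\nu(H)\sup_Hv_j.$$
Since $t\in H$ and $q\ge1$, these two inequalities give
$$v_j(t)^{1/q}Z_j(t)Z_j(t)^*\le\frac{2\sup_Hv_j}{r}\int_HG_j\,d\nu\le\frac{6\kappa}{\nu(H)}\int_HG_j\,d\nu.$$

Sum over $j$, and apply Lemma 4.1 to the arcs $H_{j,I}$ and the functions $G_j1_{H_{j,I}}$. The sum of these functions is at most $6\sum_jG_j$. By (4.2),
$$\|\mathcal C_\phi\|_{p\to p}\le C_p\kappa^{1/2}\qquad(2\le p<\infty).$$

For $p=2$ we have $\|Y\|_2^2=n^{-1}\sum_{i,j}\|Y_{ij}\circ f^{-j}\|_{L^2(\mathbb T)}^2$. Hence $\|\mathcal C_\phi\|_{2\to2}\le\int\phi\le2$. Interpolating between the exponents $2$ and $2p$ proves the proposition, because $1/p=(1-\vartheta)/2+\vartheta/(2p)$. ∎

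*Proof of Theorem A.* By (2.2), we may assume $p\ge2$. Put $r_m=2^m/L$. Split $\phi_L$ over the set $\{|t|\le r_0\}$ and the sets $\{r_{m-1}<|t|\le r_m\}$, $m\ge1$. Only pieces with $r_m\le1$ occur. By (2.3), the $m$th piece is at most $C2^{-m}r_m^{-1}1_{\{|t|\le r_m\}}$.

Lemma 2.1 and Proposition 4.2 give
$$\|P_{n,\phi_L}\|_{p\to p}\le C_p\sum_{m\ge0}2^{-m}\Big(1+\frac{3\beta\,2^m\Sigma_n}L\Big)^\vartheta\le C_{p,f}\Big(1+\frac{\Sigma_n}L\Big).$$
The series converges because $\vartheta<1$. Taking $n=K$ gives the stated bound for $F_{K,L}$.

If $\Sigma_n=O(n^s)$ with $s\in\{1,2\}$, then (2.4) gives, for both families,
$$\|T_{K,L}\|_{p\to p}\le C_{p,f}(1+K^s/L).$$
By Lemma 3.2, $s=2$ is always allowed. If $\Gamma_n=O(\sqrt n)$, then $\Sigma_n^2\le1+2\sum_{j=1}^n\Gamma_j^2=O(n^2)$, so $s=1$ is allowed. The means are therefore uniformly bounded in the stated regions, and convergence follows by density. ∎

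## 5. Proof of Theorem B

By [H, Chapter IV], $f$ is $C^1$-conjugate to a rotation if and only if $\Gamma:=\sup_n\Gamma_n<\infty$.

**The case $\Gamma<\infty$.** Let $1\le p\le\infty$ and $Z=\mathcal C_{\phi_L}Y$. By (2.5),
$$Z(t)d(t)^{1/p}=\int Y(s)d(s)^{1/p}\,\Delta(t,s)\,ds,$$
where $\Delta(t,s)$ is the diagonal matrix with entries
$$\phi_L(f^jt-f^js)\,w_j(t)^{1/p}w_j(s)^{1-1/p}.$$
Since $|f^jt-f^js|\ge|t-s|/\Gamma$, (2.3) gives
$$\|\Delta(t,s)\|\le C\Gamma L(1+L|t-s|/\Gamma)^{-2}.$$
Young's inequality yields $\|\mathcal C_{\phi_L}\|_{p\to p}\le C\Gamma^2$. By Lemma 2.1 and (2.4), the same bound holds for $T_{K,L}$. Trigonometric polynomials are dense in $\mathbb A$ and in $L^p(M)$ for $p<\infty$, so part 1 follows.

**The case $\Gamma=\infty$.** Fix $N$. We have $w_0=1$ and $w_{j\pm1}/w_j\le\Gamma_1$, while $w_j(x)$ takes arbitrarily large values. So there are a point $x_0$ and integers $j_1,\dots,j_N$ such that the numbers $d_i=w_{j_i}(x_0)$ satisfy $d_{i+1}\ge4d_i$. The points $x_i=f^{j_i}x_0$, $1\le i\le N$, are distinct, because $f$ has no periodic points.

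Fix a nonzero continuous function $0\le\chi\le1$ supported in $[1/4,1/2]$. Let $b_i(x)=\chi(L(x-x_i))$ near $x_i$, and $b_i=0$ elsewhere. Put
$$a=\sum_{i=1}^N\lambda^{-j_i}b_i\in\mathbb A.$$
For large $L$, the $b_i$ have disjoint supports, so
$$aa^*=\sum_i(b_i\circ f^{j_i})^2.$$
As $L\to\infty$, the support of $b_i\circ f^{j_i}$ lies in
$$x_0+\Big[\frac{1-o(1)}{4Ld_i},\ \frac{1+o(1)}{2Ld_i}\Big].$$
These arcs are disjoint for large $L$. Hence $\|a\|\le1$.

For large $K$,
$$y:=T_{K,L}a=\sum_i\mu_i\lambda^{-j_i}(\phi_L*b_i),\qquad \mu_i\ge\tfrac12.$$
By (2.3), $(\phi_L*b_i)(x_i)\ge c_0$, where $c_0>0$ depends only on $\chi$. The continuous function
$$\mathbb E(yy^*)=\sum_i\mu_i^2\big((\phi_L*b_i)\circ f^{j_i}\big)^2$$
is therefore at least $c_0^2N/4$ at $x_0$. So $\|y\|\ge c_0\sqrt N/2$ for all large $K$ and $L$.

Since $N$ was arbitrary, the norms on $\mathbb A$ tend to infinity. So do the norms on $M$, and by (2.2) those on $L^1(M)$. ∎

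**Remark.** An iterated inversion formula does hold for every $f$ and every $1\le p<\infty$:
$$x=\lim_{K\to\infty}\lim_{L\to\infty}F_{K,L}x.$$
Indeed, each coefficient map $x\mapsto x_k$ is a contraction into $L^p(\mathbb T)$, by duality. By the classical Fejér theorem, the inner limit is $\Psi\Phi x$ with $n=K$. These contractions converge strongly to the identity.

## 6. Type III examples

This section uses the conjugation method of Anosov and Katok, as in [HS, Ma]. That type III is generic in $\mathcal X$ is due to Herman; see the introduction of [HS]. We include a short argument because we also need to control $\Gamma_n$.

For a smooth $f$ with irrational rotation number, the action is free and Lebesgue measure is ergodic [KH, Theorem 12.7.2]. By the Murray–von Neumann criterion, the factor $M_f$ is of type III exactly when $f$ has no $\sigma$-finite invariant measure equivalent to Lebesgue measure.

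For an open arc $J$ with rational endpoints, let $\mathcal V_J$ be the set of smooth diffeomorphisms $G$ such that
$$\big|\{x\in J: G(x)\in J,\ G'(x)>2\}\big|>|J|/10.\tag{6.1}$$
This set is open, by Fatou's lemma. Hence so is
$$\mathcal U_J=\{f: f^n\in\mathcal V_J\text{ for some }n\}.$$

Fix a lift $g$ of a smooth diffeomorphism with $g'=1/2$ on $[0,1/4]$ and $g'=2$ on $[1/2,3/4]$. Put $g_N(x)=g(Nx)/N$. This defines a diffeomorphism commuting with $R_{1/N}$.

**Lemma 6.1.**

1. *If $f$ has irrational rotation number and lies in every $\mathcal U_J$, then $M_f$ is of type III.*
2. *Fix $J$ and a smooth diffeomorphism $h$. For all large $N$ and every irrational $\alpha$, we have $hg_NR_\alpha g_N^{-1}h^{-1}\in\mathcal U_J$.*

*Proof.* (1) Suppose that $u\,dx$ is invariant, with $0<u<\infty$ almost everywhere. Choose $t>0$ such that $Z=\{t\le u<2t\}$ has positive measure. By the Lebesgue density theorem, there is $J$ with $|J\setminus Z|<|J|/20$. Take $G=f^n\in\mathcal V_J$.

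Within the set in (6.1), the points with $x\notin Z$ have measure less than $|J|/20$. Those with $G(x)\notin Z$ have measure less than $|J|/40$. So on a set of positive measure, both $x$ and $G(x)$ lie in $Z$ and $G'(x)>2$. But invariance gives $G'(x)=u(x)/u(Gx)<2$ almost everywhere on this set, a contradiction.

(2) The map $g_NR_{1/(2N)}g_N^{-1}$ moves points by $O(1/N)$. Its derivative equals $4$ on a $1/N$-periodic set of measure $1/8$. Let $G$ be its conjugate by $h$. By uniform continuity of $h'$, the left side of (6.1) has lower limit at least $|J|/8$ as $N\to\infty$. So $G\in\mathcal V_J$ for large $N$.

The multiples of an irrational $\alpha$ approximate $1/(2N)$ modulo $1$, and $\mathcal V_J$ is open. This proves (2). ∎

**Proposition 6.2.** *Let $\alpha$ be a Liouville number, and let $0<\theta_n\to\infty$. There is a smooth $f$ with rotation number $\alpha$ such that $M_f$ is of type III and $\Gamma_n=O(\theta_n)$.*

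*Proof.* If $\alpha=P/N+\delta$ with $P\in\mathbb Z$, then
$$g_NR_\alpha g_N^{-1}(x)=\frac PN+\frac1N\,g\big(g^{-1}(Nx)+N\delta\big).$$
For $N|\delta|\le1$, its $C^r$ distance to $R_{P/N}$ is $O_r(N^r|\delta|)$. Since $\alpha$ is Liouville, $g_NR_\alpha g_N^{-1}\to R_\alpha$ in $C^\infty$ along some sequence $N\to\infty$.

Enumerate the arcs as $J_1,J_2,\dots$, and put $C_0=\max g'/\min g'$. Choose $n_0<n_1<\cdots$ such that $\theta_n\ge C_0^{m+1}$ for $n>n_m$. We construct
$$h_0=\mathrm{id},\qquad h_m=h_{m-1}g_{N_m},\qquad f_m=h_mR_\alpha h_m^{-1}.$$
By the first paragraph and Lemma 6.1(2), we can choose $N_m$ so that $f_m\in\mathcal U_{J_m}$ and $f_m$ is as close to $f_{m-1}$ as we wish. Also $\Gamma_n(f_m)\le C_0^m$ for all $n$. Thus
$$\mathcal W_m=\mathcal U_{J_m}\cap\{f:\Gamma_n(f)<2C_0^m\text{ for all }n\le n_m\}$$
is an open neighbourhood of $f_m$.

Use a complete metric on the group of smooth diffeomorphisms. At stage $m$, choose a closed ball of radius at most $2^{-m}$, centred at $f_m$, inside $\mathcal W_m$ and inside the previous ball. Then choose $f_{m+1}$ in its interior.

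The limit $f$ has rotation number $\alpha$ and lies in every $\mathcal W_m$. By Lemma 6.1(1), $M_f$ is of type III. For $n_{m-1}<n\le n_m$, we have $\Gamma_n(f)<2C_0^m\le2\theta_n$. ∎

Take $\theta_n=\sqrt n$ and apply Theorems A and B. Every noncommutative torus with Liouville angle then has a type III representation whose square means converge on $L^p$, $1\le p<\infty$, exactly when $p>1$.

## 7. Proof of Theorem C

We first make the norms large for certain diffeomorphisms with rational rotation number, and then apply Baire's theorem. Section 2 applies to these diffeomorphisms as well.

**Lemma 7.1.** *For fixed $K,L$ and $p<\infty$, the norm of $T_{K,L}$ on $L^p(M_f)$ is lower semicontinuous in $f$ for the $C^1$ topology.*

*Proof.* Fix the Fourier coefficients of a trigonometric polynomial $a=\sum\lambda^ka_k$. By Lemma 2.1,
$$0\le\|a\|_p-\|\Phi a\|_p\le\|a-\Psi\Phi a\|_p\le\frac1n\sum_k|k|\,\|a_k\|_\infty.$$
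For each $n$, the explicit formula for $\|\Phi a\|_p$ is continuous in $f$. So $\|a\|_p$ is a uniform limit of continuous functions of $f$.

The Fourier coefficients of $T_{K,L}a$ do not depend on $f$. The operator norm is therefore a supremum of the continuous functions $\|T_{K,L}a\|_p/\|a\|_p$. ∎

Yoccoz [Y] proved that, for each irrational $\alpha$, the smooth conjugates of $R_\alpha$ are $C^\infty$-dense among the smooth diffeomorphisms with rotation number $\alpha$. It follows that the maps
$$hR_{a/b}h^{-1},\qquad h\text{ smooth},\quad a/b\in\mathbb Q,\quad b\ge1,\tag{7.1}$$
form a dense subset of $\mathcal X$.

**Lemma 7.2.** *Let $\mathcal O\subset\mathcal X$ be nonempty and open. There are constants $c_1,C_1>0$ such that, for every large $L$, one can find $f\in\mathcal O$, an integer $1\le Q\le C_1\sqrt L$, and arcs $W,E$ with these properties:*

1. *The arcs $f^{mQ}W$, $m\in\mathbb Z$, are disjoint, and $f^Q$ is the identity on $E$.*
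2. *$W\cup E$ lies in an arc of length at most $1/(2L)$, and $|W|,|E|\ge c_1/L$.*

*Proof.* Choose a map (7.1) in $\mathcal O$. Let $\widetilde{\mathcal O}$ be an open set of smooth diffeomorphisms with $\widetilde{\mathcal O}\cap\mathcal X=\mathcal O$.

*The construction.* For $\varepsilon>0$ and $0\le\eta\le1$, let $\varphi_\eta^y$ be the flow of the vector field
$$X_\eta(x)=\varepsilon\big(\cos^2(\pi bx)+\eta^2\sin^2(\pi bx)\big).$$
Let $\gamma\ne\mathrm{id}$ be a smooth diffeomorphism with $\gamma\ge\mathrm{id}$, compactly supported in the arc $\{\varphi_0^y(0):0<y<1/2\}$. Fix $\varepsilon$ small, and then $\gamma$ close to the identity, so that
$$hR_{a/b}\varphi_0^1\gamma h^{-1}\in\widetilde{\mathcal O}.$$
From now on, constants may depend on $h,b,\varepsilon,\gamma$.

Let $Q$ be a large multiple of $b^2$, and put
$$\eta=\frac1{\varepsilon Q},\qquad \tau=R_{a/b}\varphi_\eta^1,\qquad f=h\tau\gamma h^{-1}.$$
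For large $Q$, we have $f\in\widetilde{\mathcal O}$, and $\gamma$ is supported in $\{\varphi_\eta^y(0):0<y<1/2\}$.

*The dynamics.* Since
$$\int_x^{x+1/b}\frac{dt}{X_\eta(t)}=\frac1{b\varepsilon\eta}=\frac Qb,$$
we have $\varphi_\eta^{Q/b}=R_{1/b}$. Thus $\tau=\varphi_\eta^P$ with $P=aQ/b+1$. Every prime dividing $Q$ divides $Q/b$, so $\gcd(P,Q)=1$. Therefore $\tau^Q=\mathrm{id}$, and $\tau$ cyclically permutes the $Q$ arcs
$$I_i=\{\varphi_\eta^y(0):i\le y\le i+1\},\qquad 0\le i<Q.$$
The map $\tau\gamma$ permutes them in the same way, and $\gamma$ acts nontrivially only on $I_0$. Hence
$$(\tau\gamma)^Q=\varphi_\eta^i\gamma\varphi_\eta^{-i}\quad\text{on }I_i.\tag{7.2}$$

For a suitable lift, $\tilde f^Q\ge\mathrm{id}+P$, with equality at some points. So $\tilde f$ has rotation number $P/Q$. For $s>0$, we have $(\tilde f+s)^Q\ge\mathrm{id}+P+s$, so the rotation number of $\tilde f+s$ is strictly larger. By continuity, it is irrational for some arbitrarily small $s$. Thus $f\in\mathcal X$, and so $f\in\mathcal O$.

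*The arcs.* Fix $x_1$ with $\gamma(x_1)>x_1$, and put
$$W_0=(x_1,\gamma(x_1)),\qquad E_0=\{\varphi_\eta^y(0):1/2\le y\le1\}.$$
The arcs $\gamma^mW_0$ are disjoint, and $\gamma$ is the identity on $E_0$. Both arcs lie in $I_0$, and their lengths are bounded below independently of $Q$.

Choose $i$ with $1/(2b)\in I_i$, and set
$$W=h\varphi_\eta^iW_0,\qquad E=h\varphi_\eta^iE_0.$$
Property 1 follows from (7.2).

Along a flow line, $\log X_\eta$ changes at rate $|X_\eta'|\le\pi b\varepsilon$. Moreover,
$$X_\eta(0)=\varepsilon,\qquad X_\eta(1/(2b))=\frac1{\varepsilon Q^2}.$$
So $X_\eta\asymp1$ on $I_0$ and $X_\eta\asymp Q^{-2}$ on $I_i$. It follows that
$$(\varphi_\eta^i)'=\frac{X_\eta\circ\varphi_\eta^i}{X_\eta}\asymp Q^{-2}\quad\text{on }I_0.$$
The lengths of $W$, $E$ and $hI_i$ therefore lie between $cQ^{-2}$ and $CQ^{-2}$.

Given a large $L$, take $Q$ to be the least positive multiple of $b^2$ with $CQ^{-2}\le1/(2L)$. Then $Q\asymp\sqrt L$, and property 2 holds. ∎

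**Lemma 7.3.** *Let $f,Q,L$ be as in Lemma 7.2, let $2<p<\infty$, and suppose that $N=\lfloor K/(2Q)\rfloor\ge1$. Then, on $L^p(M_f)$,*
$$\|T_{K,L}\|_{p\to p}\ge cN^{1/2-1/p},$$
*where $c>0$ is independent of $K$ and $L$.*

*Proof.* Put
$$x=\sum_{m=0}^{N-1}\lambda^{mQ}1_W.$$
The arcs $f^{mQ}W$ are disjoint, so $x^*x=N1_W$. By (2.1), $\|x\|_p=N^{1/2}|W|^{1/p}$.

Since $mQ\le K/2$ for each term,
$$T_{K,L}x=\sum_{m<N}\mu_m\lambda^{mQ}(\phi_L*1_W),\qquad \tfrac12\le\mu_m\le1.$$
By (2.3), $\phi_L*1_W\ge c$ on $E$. Multiply on the right by $1_E/(\phi_L*1_W)$ and use (2.1). This gives
$$\|T_{K,L}x\|_p\ge c\,\Big\|\sum_{m<N}\mu_m\lambda^{mQ}1_E\Big\|_p.$$

On $E$ we have $f^Q=\mathrm{id}$ and $w_Q=1$. So $U=\lambda^Q1_E$ is a unitary of $1_EM1_E$ that is fixed by the modular group. Also $\omega(U^m)=0$ for $m\ne0$. Its spectral distribution is thus $|E|$ times Haar measure. By (2.1),
$$\Big\|\sum_{m<N}\mu_m\lambda^{mQ}1_E\Big\|_p^p=|E|\int_{\mathbb T}\Big|\sum_{m<N}\mu_me^{2\pi imt}\Big|^p\,dt\ge\frac{|E|}{3N}\Big(\frac N4\Big)^p.$$
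The last inequality follows by taking real parts on $|t|\le1/(6N)$. Since $|E|/|W|\ge2c_1$, the lemma follows. ∎

*Proof of Theorem C.* For $2<p<\infty$ and $R>0$, let
$$\mathcal O_{p,R}=\Big\{f\in\mathcal X:\ \sup_m\|T_{K_m,L_m}\|_{L^p(M_f)\to L^p(M_f)}>R\Big\}.$$
This set is open by Lemma 7.1. Along a subsequence, $K_m/\sqrt{L_m}\to\infty$. Lemmas 7.2 and 7.3 therefore show that it is dense.

Each $\mathcal U_J\cap\mathcal X$ is also open and dense in $\mathcal X$. Indeed, given a map (7.1), take $N$ to be a large multiple of $b$. Then $g_N$ commutes with $R_{a/b}$. As irrational $\alpha$ tends to $a/b$, the maps in Lemma 6.1(2) converge to $hR_{a/b}h^{-1}$.

The diffeomorphisms with irrational rotation number form a dense $G_\delta$ in $\mathcal X$. Intersect this set with all the $\mathcal U_J$ and all the $\mathcal O_{2+1/k,R}$, where $k,R\ge1$ are integers. For $f$ in the resulting residual set, $M_f$ is of type III by Lemma 6.1(1). Moreover, the sequence of means is unbounded on $L^{2+1/k}(M_f)$ for every $k$.

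Suppose the sequence were bounded on $L^p(M_f)$ for some $p\ne2$. By (2.2) and interpolation with $L^2$, it would be bounded on $L^{2+1/k}(M_f)$ for large $k$, a contradiction. The uniform boundedness principle now gives the required $x$. ∎

*Proof of Corollary D.* Sufficiency follows from (2.2) when $p=2$, and from Theorem A otherwise. Necessity of $p>1$ follows from Theorem B and Proposition 6.2. For $p\ne2$, necessity of the condition on $(K_m,L_m)$ is Theorem C. ∎
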